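# Possibly all non-null sets of size ℵ₁ are isomorphic as measure spaces

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Baumgartner [Ba] showed that all $\aleph_1$-dense sets of reals can be order isomorphic. Shelah [Sh] found a version for category: consistently there is a non-meagre set of size $\aleph_1$, and any two everywhere non-meagre sets of that size are order isomorphic. Such an isomorphism extends to a homeomorphism of the line, so it respects category. A homeomorphism need not respect even the null sets, so for measure one has to ask for a different kind of map.

Call a probability space *separable* if its $\sigma$-algebra is countably generated and separates points, and all points have measure zero. Every non-null subset of $[0,1]$, with its relatively Borel sets and normalized outer measure, is such a space. By the classical isomorphism theorem, only one of these spaces is standard Borel. Without definability there are $2^{\mathfrak c}$ of cardinality $\mathfrak c$ (see 2.1), and under Martin's axiom there are no smaller ones. This leaves the question:

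$(*)$ can there be exactly one separable probability space of cardinality $\aleph_1$, up to isomorphism?

An isomorphism here is a bijection which is measurable in both directions and preserves the measure; no null set is discarded. We show that the answer is yes. In our model there is a non-null set of size $\aleph_1$, and

$(**)$ if $X,Y\subseteq 2^\omega$ have size $\aleph_1$ and outer measure one, then some isometry of $2^\omega$ maps $X$ onto $Y$.

Burke [Bu] showed that in Shelah's statement the isomorphism can be taken to be an entire function. Our proof gives the measure version of this too, in the same model:

$(***)$ if $X,Y\subseteq\mathbb R$ have size $\aleph_1$ and full outer measure, then $f[X]=Y$ for some entire $f$ which is real on $\mathbb R$ and satisfies $\frac12\le f'\le\frac32$ there.

For what can be done with Lipschitz or differentiable maps between arbitrary $\aleph_1$-dense sets see [KS], [Ku] and [Sw].

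Adding the map by finite approximations, as in [Ba] and [Sh], adds Cohen reals and makes the old reals null. Our conditions are instead measures on a compact space of maps, and we decide the image of a point by conditioning on a null event. The main work is to reassemble a given measure from such singular pieces, so well that boundedly many adaptively chosen values of the map do not reveal the difference.

The closest earlier forcings known to us are the measured creatures of Rosłanowski and Shelah [RS], which make every real function continuous on some non-null set. Here we have to catch every point of the given sets. The use of Laver forcing and preservation of outer measure in embedding structures of size $\aleph_1$ appears in Shelah and Steprāns [SS]. Claim 1.8 is essentially Laver's argument from [La], and the iteration relies on [JS] and [GK].

In forcing, $p\le q$ means that $q$ is stronger. Measures on compact spaces are finite Borel measures, and $B(z,r)$ is an open ball.

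## §1 Isomorphism of Non-Null Sets

**1.1 Definition.** We treat two cases together. In each, $S$ is a metric space with a measure, $G$ is a compact metric space with a probability measure $\gamma$, and every $g\in G$ codes a homeomorphism $f_g$ of $S$.

*Case 1.* $S=2^\omega$, with the usual measure and $d(x,y)=2^{-\min\{m:x(m)\ne y(m)\}}$. The space $G$ consists of all $g:2^{<\omega}\to2$, the measure $\gamma$ is fair coin tossing, and
$$f_g(x)(m)=x(m)+g(x\restriction m)\pmod 2 .$$
Each $f_g$ is a measure preserving isometry of $2^\omega$ onto itself.

*Case 2.* $S=\mathbb R$, $G=[-1,1]^\omega$, and under $\gamma$ the coordinates are independent with density $\varrho(a)=\max(0,1-|a|)$. Let $e_m(z)=z^me^{-z^2}$. Fix $0<\epsilon_m\le 1/m!$ with $\sum_m\epsilon_m\sup_{\mathbb R}(|e_m|+|e_m'|)\le\frac12$, and put
$$f_g(z)=z+\sum_m\epsilon_mg_me_m(z).$$
Each $f_g$ is entire and real on $\mathbb R$, and $|f_g'-1|\le\frac12$ there.

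In both cases let $\Omega=S\times\{0,1\}$, with $d((x,i),(y,j))=d(x,y)+|i-j|$, and let $\lambda$ be the measure of $S$ on each copy. Put $\Omega_n=\Omega$ in Case 1 and $\Omega_n=[-n,n]\times\{0,1\}$ in Case 2.

We let $g$ act on $\Omega$ as the involution exchanging $(x,0)$ and $(f_g(x),1)$. The action is jointly continuous, so $K^*=\{g(u):g\in G,\ u\in K\}$ is compact whenever $K$ is. A subset of $S$ or $\Omega$ is *full* if it meets every Borel set of positive measure.

The next claim says that $\gamma$ can be conditioned continuously on finitely many values.

**1.2 Claim.** *Let $\Delta_k=\{(\bar u,\bar v)\in\Omega^k\times\Omega^k: u_j\notin\{u_i,v_i\}\text{ for }i<j\}$. There are positive measures $\gamma^{\bar u,\bar v}$ on $G$, depending weakly continuously on $(\bar u,\bar v)\in\Delta_k$, such that $\gamma^{\bar u,\bar v}$ is concentrated on $\{g:g(\bar u)=\bar v\}$, and for every $\bar u$*
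$$\gamma\restriction\{g:(\bar u,g(\bar u))\in\Delta_k\}=\int_{\{\bar v:(\bar u,\bar v)\in\Delta_k\}}\gamma^{\bar u,\bar v}\,d\lambda^k(\bar v).$$

*Proof.* Put $\gamma^{\bar u,\bar v}=0$ unless each $\{u_i,v_i\}$ has the form $\{(x_i,0),(y_i,1)\}$. If each has this form, then for $i<j$ we have $x_i\ne x_j$ or $y_i\ne y_j$.

*Case 1.* If $d(x_i,x_j)\ne d(y_i,y_j)$ for some $i,j$, then no $g$ maps $\bar u$ to $\bar v$, and we again take $0$. Otherwise the $x_i$ are distinct, and $g(\bar u)=\bar v$ amounts to the consistent demands $g(x_i\restriction m)=x_i(m)+y_i(m) \pmod 2$. Let
$$J=\sum_m\big(k-|\{x_i\restriction m:1\le i\le k\}|\big).$$
Let $\gamma^{\bar u,\bar v}$ be $2^J$ times the law of a $g$ which obeys these demands and whose other bits are independent and fair. The case distinction and $J$ are locally constant on $\Delta_k$, and continuity follows.

For the formula, fix $\bar u$ and let $\bar v$ range over a product $B$ of cylinders of length $M$, on which we are in the last case and the $x_i\restriction M$ are distinct. The event $g(\bar u)\in B$ prescribes $kM-J$ bits, so it has probability $2^J\lambda^k(B)$. Given this event, the remaining digits of the $g(u_i)$ are read from fresh bits in $k$ disjoint cones. So $g(\bar u)$ is uniform on $B$, and the bits not read remain independent and fair.

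*Case 2.* Take $0$ if the $x_i$ are not distinct. Otherwise write $g=(a,b)$, where $a$ consists of the first $k$ coordinates. The equations $f_{(a,b)}(x_i)=y_i$ form a rescaled Vandermonde system, with a unique solution $a=a(\bar u,\bar v,b)\in\mathbb R^k$. This solution and its $\bar v$-derivatives are continuous in $(\bar u,\bar v,b)$. Writing $db$ for the law of $b$, put
$$\int\varphi\,d\gamma^{\bar u,\bar v}=\int\varphi(a,b)\prod_{i<k}\varrho(a_i)\,\Big|\det\frac{\partial a}{\partial\bar v}\Big|\,db .$$
For fixed $\bar u,b$, the map $\bar v\mapsto a$ is injective on the preimage of $[-1,1]^k$, with inverse $a\mapsto(a,b)(\bar u)$. So the formula is a change of variables.

Continuity is clear where the $x_i$ are distinct. Near a point of $\Delta_k$ with $x_i=x_j$, $i\ne j$, we have $|y_i-y_j|>2|x_i-x_j|$. No $g\in G$ fits such data, so the measures vanish there. $\square_{1.2}$

**1.3 Definition.** A *gauge* is a nondecreasing $h:[0,\infty)\to[0,\infty)$ with $h(0)=\lim_{r\to0}h(r)=0$. Let $c_h(A)$ be the infimum of $\sum_ih(\operatorname{diam}A_i)$ over countable covers of $A$ by bounded sets. This is countably subadditive. A set $Z\subseteq\Omega$ is *$h$-thin* if $Z\cap A$ is countable whenever $c_h(A)=0$.

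**1.4 Fact.** *For any positive reals $r_m$ $(m<\omega)$ there is a gauge $h$ with the following property. If $A\neq\emptyset$ and $c_h(A)<1$, then $A\subseteq\bigcup_mB(z_m,r_m)$ for some $z_m\in A$. If $c_h(A)=0$, we can have each point of $A$ in infinitely many of these balls.*

*Proof.* We may assume that $r_m$ decreases strictly to $0$. For $r>0$ let $h(r)=1/(m+1)$, where $m$ is least with $r_m\le r$. Cover $A$ by sets meeting $A$, with $\sum h(\operatorname{diam})<1$. For the second assertion use the union of infinitely many covers, with total sum $<1$. Enlarge the singletons slightly, and list the sets by nonincreasing diameter. The $m$-th has $(m+1)h(\operatorname{diam})<1$, hence diameter $<r_m$. $\square_{1.4}$

**1.5 Definition.** Let $\mathcal C$ be the set of sequences $O=\langle O_n:n<\omega\rangle$ of clopen subsets of $2^\omega$ such that $O_n$ has measure $\le2^{-n}$. Write $O\sqsubseteq_j\eta$ if $\eta\notin O_n$ for all $n\ge j$. For a countable $N\prec H(\kappa)$, $\kappa$ large, $\eta$ is random over $N$ iff each $O\in\mathcal C\cap N$ has $O\sqsubseteq_j\eta$ for some $j$.

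A forcing $P$ is *preserving* if the following holds. Suppose $P\in N$, $p\in P\cap N$, and $\eta$ is random over $N$. Suppose $N$ contains names $\dot O^1,\dots,\dot O^k$ for members of $\mathcal C$, sequences $O^1,\dots,O^k$, and a chain $p\le p^0\le p^1\le\cdots$ with $p^m\Vdash\dot O^i\restriction m=O^i\restriction m$. Then some $N$-generic $q\ge p$ forces that $\eta$ is random over the generic extension of $N$, and that $O^i\sqsubseteq_j\eta$ implies $\dot O^i\sqsubseteq_j\eta$ for all $i,j$.

We quote two results.

- Laver forcing is preserving ([JS]; see [BJ, 7.3.39]).
- The limit of a countable support iteration of proper preserving forcings has a dense subset which is preserving ([GK, Theorem 2.4], for the relations $\sqsubseteq_j$).

**1.6 Definition.** 1) Let $F\subseteq\Omega$ be compact and $n\ge1$. An *$(F,n)$-probe* is a finite rooted tree, with at most $n$ non-terminal nodes on each branch, labelled as follows.

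- Each non-terminal node $t$ carries a *question* $u_t\in F$.
- The immediate successors $s$ of $t$ carry continuous functions $\chi_s:\Omega\to[0,1]$ with sum $1$.
- If $s$ is an immediate successor of $t$ and $t'\ge s$ is non-terminal, then $d(u_{t'},\{u_t\}\cup\operatorname{supp}\chi_s)\ge1/n$.

To run the probe on $g$, start at the root, and move from $t$ to $s$ with probability $\chi_s(g(u_t))$. We call $g(u_t)$ the *answer*. Let $w_s(g)$ be the probability of reaching $s$. For a positive measure $\nu$ on $G$, the $\nu$-measure of an event about the run is the $\nu$-integral of its probability.

2) For a signed measure $\sigma$ on $G$ let
$$\|\sigma\|=\sup\Big\{\int\varphi\,d\sigma:|\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\},\qquad \|\sigma\|_{F,n}=\sup_T\sum_{s\text{ a leaf of }T}\|w_s\sigma\|,$$
where $T$ ranges over the $(F,n)$-probes. On positive measures $\|\cdot\|$ gives a complete metric for weak convergence.

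The norm $\|\sigma\|_{F,n}$ increases with $F$ and $n$, and lies between $\|\sigma\|$ and the total variation of $\sigma$. For Lipschitz $\varphi$ we have $\|\varphi\sigma\|_{F,n}\le(\sup|\varphi|+\operatorname{Lip}\varphi)\|\sigma\|_{F,n}$. Also $\|\sigma\|_{F,n}$ is the supremum of $\int\psi\,d\sigma$ over a family of continuous functions $\psi=\sum_s\varphi_sw_s$, which can be taken countable. So it is weakly lower semicontinuous.

3) Fix a gauge $h_0$. A *promise* is a triple $\pi=(\theta,F,h)$, where $\theta:G\to[0,1]$ is Lipschitz, $F\subseteq\Omega$ is compact and $h$ is a gauge. Let $\pi_0=(1,\emptyset,h_0)$. A compact $H$ is *$(\pi,n)$-large* if
$$c_{h_0}(\Omega_n\setminus H)+c_h(F\setminus H)<2^{-n}.$$
For finite $E\subseteq\Omega$ put
$$U(\pi,n,E)=\{\sigma:\|\theta\sigma\|_{H,n}<2^{-n}\text{ for some }(\pi,n)\text{-large }H\supseteq E\}.$$
Intersecting the witnesses shows that $U(\pi,n+1,E)+U(\pi,n+1,E)\subseteq U(\pi,n,E)$. So if $\Pi$ is a countable set of promises containing $\pi_0$, the sets $U(\pi,n,E)$ with $\pi\in\Pi$ form a subbase at $0$ for a metrizable group topology $\tau(\Pi,E)$. Its closure operation is $\operatorname{cl}_{\Pi,E}$. We omit $E$ when it is empty.

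This topology lies between those of $\|\cdot\|$ and of total variation, and multiplication by a Lipschitz function is continuous in it.

4) For positive $\mu$, let $L(\mu)$ be the set of positive measures $\nu\ll\mu$. The measures $\varphi\mu$, with $\varphi\ge0$ Lipschitz, are dense in $L(\mu)$ in total variation. Hence

$(\oplus)$ if $\nu\in\operatorname{cl}_{\Pi,E}L(\mu)$, then $L(\nu)\subseteq\operatorname{cl}_{\Pi,E}L(\mu)$ and $\operatorname{supp}\nu\subseteq\operatorname{supp}\mu$.

**1.7 Main Lemma.** *Let $Z\subseteq\Omega$ be full and $h_0$-thin. Let $Q=Q(Z,h_0)$ be the set of pairs $p=(\mu_p,\Pi_p)=(\mu,\Pi)$ such that $\mu$ is a nonzero positive measure on $G$, $\Pi$ is a countable set of promises containing $\pi_0$, and for some countable $C\subseteq Z$, called a base of $p$:*

*$(\alpha)$ $g[C]\subseteq C$ for $\mu$-almost every $g$;*

*$(\beta)$ $\mu\in\operatorname{cl}_{\Pi,E}L(\gamma)$ for every finite $E\subseteq Z\setminus C$.*

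*Let $p\le q$ iff $\Pi_p\subseteq\Pi_q$ and $\mu_q\in\operatorname{cl}_{\Pi_p}L(\mu_p)$. Then:*

*(a) $Q$ adds a $g\in G$ with $g[Z]=Z$;*

*(b) $Q$ is proper, $\omega^\omega$-bounding and of cardinality $\mathfrak c$;*

*(c) $Q$ is preserving.*

*Proof.* The pair $(\gamma,\{\pi_0\})$ is a condition, and clearly $|Q|=\mathfrak c$. By $(\oplus)$ the order is transitive, and for $0\ne\nu\in L(\mu_p)$ the pair $(\nu,\Pi_p)$ is a condition above $p$ with the same base. So the supports of the measures in a generic filter shrink to one point of $G$, which we name $\dot g$.

Below, $N$ is always a countable elementary submodel of $H(\kappa)$ containing $Z,h_0,Q$. Call a sequence $\bar H=\langle H_j:j\ge1\rangle$ of compact sets *fast* if $c_{h_0}(\Omega_j\setminus H_j)<2^{-j}$ for all $j$.

**(A)** *To each fast $\bar H\in N$ we can assign a threshold $j(\bar H)$ so that, for every $z\in Z\setminus N$, only finitely many pairs $(\bar H,j)$ with $j\ge j(\bar H)$ have $z\notin H_j$.*

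[Why? For a fast $\bar H\in N$, the points missing infinitely many $H_j$ form a set of $c_{h_0}$-content $0$. Its intersection with $Z$ is a countable member of $N$, hence a subset of $N$.

List the fast sequences in $N$ as $\bar H^i$, $i\ge1$. The sets $\Omega_j\setminus H^i_j$ with $j\ge i$ have summable contents. So only countably many points $z_1,z_2,\dots$ of $Z\setminus N$ lie in infinitely many of them. Choose $j(\bar H^i)\ge i$ such that $z_1,\dots,z_i\in H^i_j$ for all $j\ge j(\bar H^i)$. This takes care of the listed points. It also takes care of the others, since a given $z$ is outside $\Omega_j$ for only finitely many pairs $i\le j$.]

Call a compact $K$ *tame* for a positive measure $\nu$ if there are Lipschitz $\varphi_k\ge0$ such that $\|\nu-\varphi_k\gamma\|_{K,n}\to0$ for every $n$.

**(B)** *Let $(\mu,\Pi)\in Q$ have base $C$. There are Lipschitz $\varphi_k\ge0$ and, for each $\pi=(\theta,F,h)\in\Pi$, compact sets $K^\pi_1\subseteq K^\pi_2\subseteq\cdots$ such that:*

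1. *$\lim_k\|\theta(\mu-\varphi_k\gamma)\|_{K^\pi_l,n}=0$ for all $l,n$, so $K_l^\pi$ is tame for $\theta\mu$;*
2. *$Z\setminus C\subseteq\bigcup_lK^\pi_l$;*
3. *for each $n$, $K^\pi_l$ is $(\pi,n)$-large for all large $l$.*

*Consequently we still have a condition if we add to $\Pi$ finitely many promises $(\theta,K^\pi_l,h')$, with arbitrary gauges $h'$.*

[Why? Take $N$ containing $\mu,\Pi,C$. Write $\Pi$ and $N\cap Z\setminus C$ as increasing unions of finite sets $\Pi_k$ and $E_k$. By $(\beta)$, for each $k$ the model $N$ contains sequences $\langle\varphi_{k,j}\rangle_j$ and $\langle H^\pi_{k,j}\rangle_j$, for $\pi\in\Pi_k$, such that $H^\pi_{k,j}$ witnesses $\mu-\varphi_{k,j}\gamma\in U(\pi,j,E_k)$. These sequences of sets are fast. Choose $j_k\ge k$ above their thresholds, and put
$$\varphi_k=\varphi_{k,j_k},\qquad K^\pi_l=\bigcap\{H^\pi_{k,j_k}:k\ge l,\ \pi\in\Pi_k\}.$$
Clause 1 is immediate, and clause 3 follows by summing contents. Clause 2 holds for points of $N$ by the choice of the $E_k$, and for the other points by (A).

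Clauses 1–3 imply $(\beta)$. They hold for $(\theta,K_l^\pi,h')$ with the same sets as for $\pi$, which gives the last assertion.]

**(C)** *For $p\in Q$ and $x\in Z$ there are $q\ge p$ and $y\in Z$ such that $g(x)=y$ for all $g\in\operatorname{supp}\mu_q$.*

[Why? Let $p=(\mu,\Pi)$ have base $C$. If $x\in C$, use $(\alpha)$ and restrict $\mu$. So assume $x\notin C$, and apply (B).

Probes with the single question $x$ show that the laws of $g(x)$ under $\varphi_k\gamma$ converge in total variation to its law under $\mu$. This law is therefore absolutely continuous, and we can disintegrate
$$\mu=\int\mu^y\,d\lambda(y),$$
with $\mu^y$ concentrated on $\{g:g(x)=y\}$. Let $\mu^{y,\delta}\in L(\mu)$ be the average of $\mu^{y'}$ over $y'\in B(y,\delta)$. We claim:

$(\boxtimes)$ for almost every $y$, for every finite $E\subseteq Z\setminus(C\cup\{x,y\})$, we have $\mu^{y,\delta}\to\mu^y$ in $\tau(\Pi,E)$ as $\delta\to0$.

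Fix $\pi=(\theta,F,h)\in\Pi$, a set $K=K^\pi_l$ containing $x$, a ball $B$ from a countable base, and $n$. Let
$$K'=\{u\in K:d(u,\{x\}\cup B)\ge1/n\}.$$
Write $\gamma^y=\gamma^{x,y}$, $\sigma_k=\theta(\mu-\varphi_k\gamma)$, $\sigma_k^y=\theta(\mu^y-\varphi_k\gamma^y)$ and $a_k(y)=\|\sigma^y_k\|_{K',n}$.

First,
$$\int_Ba_k\,d\lambda\le\|\sigma_k\|_{K,n+1}.\tag{1}$$
Indeed, by 1.6(2) and inner regularity, the left side is the supremum of the finite sums $\sum_i\int1_{A_i}(g(x))\psi_i(g)\,d\sigma_k$. Here the $A_i\subseteq B$ are disjoint compact sets, and $\psi_i$ comes from a $(K',n)$-probe $T_i$. Approximate the $1_{A_i}$ by continuous $\chi_i:\Omega\to[0,1]$ with disjoint supports in $B$. Now ask $x$, continue with $T_i$ with probability $\chi_i(g(x))$, and otherwise stop. This is a $(K,n+1)$-probe, and (1) follows.

Second, $y\mapsto\gamma^y$ is $\|\cdot\|_{K',n}$-continuous on $B$. To see this, let a leaf $s$ of a $(K',n)$-probe be reached through questions $\bar u$ and functions $\chi_1,\dots,\chi_m$. Then for $y\in B$
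$$w_s\gamma^y=\int_{(K^*)^m}\prod_i\chi_i(v_i)\ \gamma^{(x,\bar u),(y,\bar v)}\,d\lambda^m(\bar v).$$
This holds for almost every $y$ by 1.2, and then for every $y$ by weak continuity. By the separation requirements, the configurations which contribute lie in a compact subset of $\Delta_{m+1}$ not depending on the probe. On that set the measures of 1.2 are uniformly $\|\cdot\|$-continuous. The integrals of $\prod_i\chi_i$, summed over all leaves, are at most $(1+\lambda(K^*))^n$. This gives the continuity.

By (1), (B) and Fatou's lemma, almost every $y\in B$ has $\liminf_ka_k(y)=0$. Almost every $y\in B$ is also a Lebesgue point of every $a_k$. For such $y$, comparison with $\theta\varphi_k\gamma^y$ gives
$$\limsup_{\delta\to0}\|\theta(\mu^{y,\delta}-\mu^y)\|_{K',n}\le2a_k(y)$$
for every $k$. So the limit is $0$.

Discard the exceptional null sets for all the countably many $(\pi,l,B,n)$. Given a remaining $y$, and $\pi,E,m$, choose $K=K^\pi_l\supseteq E\cup\{x\}$ which is $(\pi,m)$-large. If $B\ni y$ is small and $n\ge m$ is large, then $K'$ contains $E$. It is also still $(\pi,m)$-large, as $K\setminus K'$ is covered by two sets of small diameter. This proves $(\boxtimes)$.

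As $Z$ is full, there is $y\in Z$ as in $(\boxtimes)$ such that $\mu^y\ne0$ and $g[C]\subseteq C$ for $\mu^y$-almost every $g$. By $(\boxtimes)$ and $(\oplus)$, $q=(\mu^y,\Pi)$ is a condition above $p$, with base $C\cup\{x,y\}$.]

By (C), $\dot g[Z]\subseteq Z$ is forced. As $\dot g$ acts as an involution, clause (a) follows.

The next two steps show that, once a small set of questions is forbidden, a probe is unlikely to find a very small set, even one which depends on $g$.

**(D)** *Let $K$ be tame for $\nu$, let $h$ be a gauge, $n\ge1$ and $\delta>0$. There is $r>0$ with the following property. For every $(K,n)$-probe $T$ there is an open $W(T)$ with $c_h(W(T))<\delta$ such that, for every $(K\setminus W(T),n)$-probe $T'$, the event*

*"some question of $T$ and some question of $T'$ are at distance $<2r$"*

*has $\nu$-measure $\le\delta$. Here the probes are run on the same $g$, with independent random choices.*

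[Why? Fix $\Omega_j\supseteq K^*$. For a probe with questions in $K$, let $P^*$ be the law of the run in which each answer is replaced by a fresh uniformly distributed point of $\Omega_j$. For every $m$ there is $M_m>0$ such that
$$\nu(\Lambda)\le M_mP^*(\Lambda)+\frac{\delta}{2n}\tag{2}$$
for every set $\Lambda$ of leaves of a $(K,m)$-probe. To see this, take a Lipschitz $\varphi\ge 0$ with $\|\nu-\varphi\gamma\|_{K,m}<\delta/2n$. Then use 1.2, and the boundedness of $\gamma^{\bar u,\bar v}(G)$ on compact subsets of $\Delta_k$ for $k\le m$.

Let $r_0=1$. For $k=1,\dots,n$ choose in turn
$$m_k\ge\max(2n,1/r_{k-1}),\qquad\zeta_k=\frac{\delta}{2nM_{m_k}},\qquad 0<r_k<r_{k-1}\ \text{ with }\ \frac{2n}{\zeta_k}h(6r_k)<\frac\delta n .$$
Put $r=r_n/2$.

Let $T$ be given. Fix a finite continuous partition of unity each of whose members either vanishes on $\Omega_j$ or has support of diameter $<r_n$. Multiply all the partitions in $T$ by it, duplicating subtrees. This does not change the law of the questions on any $g$. We ignore the leaves whose branch uses a member vanishing on $\Omega_j$, as they are never reached.

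For any other leaf $s$, let $A_s$ consist of the questions and the supports along its branch. It is a union of at most $2n$ sets of diameter $<r_n$. Define the open sets
$$W_k=\{z:P^*\{s:d(z,A_s)<r_k\}>\zeta_k\},\qquad W(T)=W_1\cup\dots\cup W_n .$$
Among points at mutual distances $\ge3r_k$, at most $2n$ are at distance $<r_k$ from a given $A_s$. So $W_k$ contains at most $2n/\zeta_k$ such points, and is covered by that many balls of radius $3r_k$. Hence $c_h(W(T))<\delta$.

Now run $T$, reaching $s$, and then run $T'$. Let $B_k$ be the event that $k$ is least such that the $k$-th question of $T'$ is at distance $<r_k$ from $A_s$.

To decide $B_k$, stop $T'$ just before its $k$-th question, or earlier if for some $i<k$ its $i$-th question would be at distance $<r_i$ from $A_s$. The questions which $T'$ does ask are then at distance $\ge r_{k-1}$ from $A_s$. So the combined procedure is a $(K,m_k)$-probe, and $B_k$ is a set of its leaves.

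Under $P^*$ the unstopped run of $T'$ is independent of $s$, and its $k$-th question is outside $W_k$. Thus $P^*(B_k)\le\zeta_k$, and $\nu(B_k)\le\delta/n$ by (2). Outside $\bigcup_kB_k$ all questions of $T'$ are at distance $\ge2r$ from $A_s$.]

**(E)** *Let $K$ be tame for $\nu$, let $h$ be a gauge, $n\ge1$ and $\varepsilon>0$. There is a gauge $h'$ with the following property. If $\nu_1,\dots,\nu_l$ are positive, $\sum_i\nu_i\le\nu$, and $c_{h'}(A_i)<1$ for each $i$, then there is an open $W$ with $c_h(W)\le\varepsilon$ such that every $(K\setminus W,n)$-probe $T$ satisfies*
$$\sum_i\nu_i(T\text{ asks a question in }A_i)\le\varepsilon .$$

[Why? We first find $r>0$ for which the conclusion holds whenever the $A_i$ are balls of radius $r$. Choose an integer $R$ with $R\varepsilon>\nu(G)+1$, and $\delta>0$ with $R\delta<\varepsilon$ and $R^2\delta<1$. Take $r$ from (D).

Suppose no $W$ works. Then we can choose probes $T_1,\dots,T_R$ in $K$, each violating the inequality, with $T_j$ avoiding $\bigcup_{j'<j}W(T_{j'})$. Run them on the disjoint union of the spaces $(G,\nu_i)$, with independent random choices. Say that $T_j$ succeeds if, on the $i$-th summand, it asks a question in $A_i$.

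Each success has measure $>\varepsilon$. By (D), any two occur together with measure $\le\delta$. So $\nu(G)\ge R\varepsilon-R^2\delta>\nu(G)$, a contradiction.

Now let $r_m$ be the radius so obtained for $\varepsilon2^{-m-1}$, and take $h'$ from 1.4. Cover each $A_i$ by balls $B(z_{i,m},r_m)$. Apply the first part for each $m$, and take the union of the resulting open sets.]

**(F)** *Let $p=(\mu,\Pi)\in Q$, let $D\subseteq Q$ be dense open, and let $U$ be a $\tau(\Pi)$-neighbourhood of $0$. There are finitely many $q_i\in D$ above $p$, whose measures have pairwise disjoint supports, with $\mu-\sum_i\mu_{q_i}\in U$.*

[Why? We may assume $U=\bigcap_{\pi\in\Pi^*}U(\pi,n,\emptyset)$ with $\Pi^*\subseteq\Pi$ finite. Choose $\varepsilon>0$ with $\varepsilon(\mu(G)+4)<2^{-n}$.

For $\pi=(\theta,F,h)\in\Pi^*$ take a $(\pi,n+1)$-large set $K_\pi=K^\pi_l$ from (B). Let $h'_\pi$ be given by (E) for $\theta\mu$, $K_\pi$, $h+h_0$, $n$, $\varepsilon$. By (B), $(\mu,\Pi')$ is a condition, where
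$$\Pi'=\Pi\cup\{(\theta,K_\pi,h'_\pi):\pi=(\theta,F,h)\in\Pi^*\}.$$

Say that $q$ *imitates* a positive measure $\nu$ if $p\le q\in D$ and for each $\pi=(\theta,F,h)\in\Pi^*$ there is a compact $H\subseteq K_\pi$ with
$$c_{h'_\pi}(K_\pi\setminus H)<1,\qquad\|\theta(\mu_q-\nu)\|_{H,n}\le\varepsilon\,\nu(G).$$

Every nonzero positive $\rho\le\mu$ majorizes a nonzero measure which is imitated. Indeed, take $q\in D$ above $(\rho,\Pi')$. Then $\mu_q$ is a $\tau(\Pi')$-limit of measures $\varphi\rho$ with $\varphi\geq 0$ Lipschitz. Their masses tend to $\mu_q(G)>0$, so $q$ imitates one of them. Multiply both $\mu_q$ and this $\varphi$ by a small constant, to get $\varphi\le1$. As $D$ is open, the rescaled condition is still in $D$.

By exhaustion, $\mu$ is a countable sum of measures $\nu_i$, each imitated by some $q_i$. Keep finitely many of them, leaving out mass $<\varepsilon$, and let $\mu^*=\sum_i\mu_{q_i}$.

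Fix $\pi\in\Pi^*$, with witnesses $H_i$. Apply (E) to the measures $\theta\nu_i$ and the sets $A_i=K_\pi\setminus H_i$, getting $W$. Since $2\varepsilon<2^{-n-1}$, the set $K_\pi\setminus W$ is $(\pi,n)$-large.

Let $T$ be a $(K_\pi\setminus W,n)$-probe, and let $\sigma_i=\theta(\mu_{q_i}-\nu_i)$. Stopping $T$ at the first node whose question lies in $A_i$ gives an $(H_i,n)$-probe. At such a node $t$,
$$\sum_{\text{leaves }s\ge t}\|w_s\sigma_i\|\le\int w_t\theta\,d(\mu_{q_i}+\nu_i)\le\|w_t\sigma_i\|+2\int w_t\theta\,d\nu_i .$$
Therefore
$$\sum_{\text{leaves }s}\|w_s\sigma_i\|\le\varepsilon\nu_i(G)+2(\theta\nu_i)(T\text{ asks a question in }A_i).$$
Summing over $i$ and adding the omitted mass, we get $\|\theta(\mu-\mu^*)\|_{K_\pi\setminus W,n}\le\varepsilon(\mu(G)+3)$.

Lastly choose disjoint compact sets $B_i\subseteq\{d\mu_{q_i}/d\mu^*>0\}$ which together carry all but $\varepsilon$ of $\mu^*$. Replace $q_i$ by its extension $(\mu^*\restriction B_i,\Pi_{q_i})$, omitting it if this measure is zero. The error grows by at most $\varepsilon$, so it stays below $2^{-n}$.]

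**(G)** *Let $p\in Q\cap N$ and $0<\varepsilon<1$. There are $q\ge p$ with $\|\mu_q-\mu_p\|\le\varepsilon$, and a finitely branching tree of conditions $p_t=(\mu_t,\Pi_t)\in N$, such that:*

- *every dense open $D\in N$ includes some level of the tree;*
- *on each level the supports are disjoint and cover $\operatorname{supp}\mu_q$;*
- *each level is predense above $q$.*

[Why? List the dense open sets in $N$ as $D_0,D_1,\dots$, and the promises in $N$ as $\pi_0,\pi_1,\dots$. Put $p$ at the root. For a node $t$ of level $k$, let $\varepsilon_t$ be $\varepsilon2^{-k-1}$ divided by the size of that level.

By (F), $N$ contains a sequence $\langle\mathcal A_j\rangle_j$ of finite subsets of $D_k$ above $p_t$, each with disjoint supports. It also contains, for $\pi\in\Pi_t\cap\{\pi_0,\dots,\pi_k\}$, sequences $\langle H^\pi_j\rangle_j$ witnessing
$$\mu_t-\sum_{p'\in\mathcal A_j}\mu_{p'}\in U(\pi,j,\emptyset).$$
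Choose any $j_t\ge k$ above the thresholds of these fast sequences, with $2^{-j_t}<\min(\varepsilon_t,\mu_t(G))$. The successors of $t$ carry the members of the nonempty set $\mathcal A_{j_t}$. Put $H^\pi_t=H^\pi_{j_t}$.

*The limits.* Let $\mu^k_t$ be the sum of $\mu_s$ over the $s\ge t$ of level $k$. For $\pi=(\theta,F,h)\in\Pi_t$ and large $k$, let $K_k$ be the intersection of the $H^\pi_s$ over all $s\ge t$ of level $\ge k$. Then $K_k$ is $(\pi,k)$-large, and
$$\|\theta(\mu^{k'}_t-\mu^k_t)\|_{K_k,k}\le\varepsilon2^{-k}\qquad(k'\ge k).$$
By (A), each $z\in Z\setminus N$ lies in $K_k$ for large $k$.

Using $\pi_0$, we see that $\mu_t^k$ has a weak limit $\mu^\infty_t$. By lower semicontinuity, the convergence holds in $\tau(\Pi_t,E)$ for every finite $E\subseteq Z\setminus N$. Each $p_s$ with $s\ge t$ extends $p_t$ and has a base included in $N$. So for these $E$
$$\mu_t^\infty\in\operatorname{cl}_{\Pi_t}L(\mu_t)\cap\operatorname{cl}_{\Pi_t,E}L(\gamma).\tag{3}$$

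*The condition.* Choose Lipschitz $\theta_t:G\to[0,1]$ equal to $1$ on $\operatorname{supp}\mu_t$, with $\theta_{\rm root}=1$ and with $\theta_s\theta_t=0$ for incomparable $s,t$. Put
$$\mu_q=\mu^\infty_{\rm root},\qquad\Pi_q=\{(\theta_t\theta,F,h):t\text{ a node},\ (\theta,F,h)\in\Pi_t\}.$$
Then $\theta_t\mu_q=\mu_t^\infty$ and $\|\mu_q-\mu_p\|\le\varepsilon$. We check that $Z\cap N$ is a base.

For $x\in Z\cap N$, by (C) there is a level on each of whose supports $g(x)$ is a constant from $Z$. These constants belong to $N$. This gives $(\alpha)$.

For $(\beta)$, fix a finite $E\subseteq Z\setminus N$ and finitely many promises of $\Pi_q$, coming from levels $\le k$. For $s$ of level $k$, use (3) to choose $\nu_{s,j}\in L(\gamma)$ converging to $\mu_s^\infty$ in $\tau(\Pi_s,E)$. Then $\sum_s\theta_s\nu_{s,j}$ converges to $\mu_q$ with respect to $E$ and the given promises. This is because, for $t$ of level $\le k$, either $\theta_t\theta_s=0$ or $\Pi_t\subseteq\Pi_s$. So $q\in Q$, and $q\ge p$ by (3).

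*Predensity.* Let $q'\ge q$. On any given level there is $t$ with $\theta_t\mu_{q'}\ne0$. By the definition of $\Pi_q$, multiplication by $\theta_t$ is continuous from $\tau(\Pi_q,E)$ to $\tau(\Pi_t,E)$, for every finite $E$. Hence $(\theta_t\mu_{q'},\Pi_{q'}\cup\Pi_t)$ is a condition above $q'$, with the same base as $q'$. For the same reason, and by (3) and $(\oplus)$,
$$\theta_t\mu_{q'}\in\operatorname{cl}_{\Pi_t}L(\mu^\infty_t)\subseteq\operatorname{cl}_{\Pi_t}L(\mu_t).$$
So this condition is above $p_t$ too.]

The condition $q$ of (G) is $N$-generic, and it leaves finitely many values for each name in $N$ for an integer. This proves clause (b).

Say that $p$ *reads* a name $\dot O$ for a member of $\mathcal C$ if there are locally constant functions $O_n$ on $\operatorname{supp}\mu_p$, whose values are clopen sets of measure $\le 2^{-n}$, such that $p\Vdash\dot O_n=O_n(\dot g)$ for all $n$. By (G), the conditions reading $\dot O$ form a dense open set.

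**(H)** *$Q$ is preserving.*

[Why? A *test* is a sequence of locally constant functions $O_n$ from one closed subset of $G$ to the clopen subsets of $2^\omega$, such that the maxima of the measures of the $O_n(g)$ are summable. For a positive $\nu$ supported in its domain put
$$b(\nu,x)=\sum_n\nu\{g:x\in O_n(g)\}.$$
This is an integrable function of $x\in2^\omega$. If $\nu_j\to\nu$ weakly, all supported in the domain, then $b(\nu_j,\cdot)\to b(\nu,\cdot)$ in $L^1$: each term converges uniformly, and the tails are uniformly small in $L^1$. So a subsequence converges almost everywhere.

Let $N,\eta,p,\dot O^i,O^i,p^m$ be as in 1.5. In $N$ choose a sequence of conditions $q^m\ge p^m$ of mass $1$, each reading all the $\dot O^i$. On $\operatorname{supp}\mu_{q^m}$ take the test whose $n$-th set is empty for $n<m$, and is the union of the readings of $\dot O^1_n,\dots,\dot O^k_n$ for $n\ge m$. Let $b_m$ be its function.

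The integral of $b_m(\mu_{q^m},\cdot)$ is at most $k2^{1-m}$. As $\eta$ is random over $N$, we have $\sum_mb_m(\mu_{q^m},\eta)<\infty$. Fix $m$ with $b_m(\mu_{q^m},\eta)<\frac14$.

List the tests in $N$, beginning with this one, and carry out (G) above $q^m$ with $\varepsilon=\frac14$. At a node $t$ of level $l$ we add a demand on $j_t$. For each of the first $l+1$ tests whose domain includes $\operatorname{supp}\mu_t$, we want
$$\sum_{p'\in\mathcal A_{j_t}}b(\mu_{p'},\eta)<b(\mu_t,\eta)+\varepsilon_t .$$
Arbitrarily large $j_t$ satisfy this. Indeed, a subsequence along which these finitely many functions converge almost everywhere can be chosen in $N$, and then they converge at $\eta$.

Let $q$ be the resulting condition. For a test in $N$ whose domain includes $\operatorname{supp}\mu_t$, each $b(\mu_t^l,\eta)$ is finite, since $\mu^l_t\in N$. By our demand these numbers are bounded in $l$. By Fatou's lemma $b(\mu_t^\infty,\eta)<\infty$. So for $\mu_q$-almost every $g\in\operatorname{supp}\mu_t$, only finitely many $n$ have $\eta\in O_n(g)$.

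For the first test we get in the same way $b_m(\mu_q,\eta)\le\frac12<\frac34\le\mu_q(G)$. So on a set of positive measure $\eta$ belongs to none of its sets.

There are only countably many pairs of a node and a test in $N$. Hence this set has a compact subset $B$ of positive measure such that, for each pair as above, the $n$ with $\eta\in O_n(g)$ are bounded uniformly over $g\in B\cap\operatorname{supp}\mu_t$. Let $q^*=(\mu_q\restriction B,\Pi_q)$.

The condition $q^*$ is $N$-generic and forces $\dot g\in B$. Each name in $N$ for a member of $\mathcal C$ is read by all the conditions of some level, through tests in $N$. So $q^*$ forces that $\eta$ is random over the generic extension of $N$. It also forces $\dot O^i_n=O^i_n$ for $n<m$, and $\eta\notin\dot O^i_n$ for $n\ge m$. Thus $q^*$ is as required in 1.5.]

This proves clause (c). $\square_{1.7}$

**1.7A Remark.** A Sierpiński set is thin for $h_0(r)=r$. So any two full Sierpiński subsets of $2^\omega$ can be made isometric by a proper, $\omega^\omega$-bounding, preserving forcing. For arbitrary sets we first add a Laver real.

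**1.8 Claim.** *If $\ell$ is a Laver real over $V$, then in $V[\ell]$ the set $\Omega\cap V$ is $h_0$-thin for some gauge $h_0$.*

*Proof.* Take $h_0$ from 1.4 for $r_m=1/(\ell(m)+1)$. It suffices to show that if $\langle z_m\rangle\in V[\ell]$ is a sequence in some $\Omega_n$, then only countably many points of $V$ lie in infinitely many of the balls $B(z_m,r_m)$.

Start with any Laver tree forcing that $\langle\dot z_m\rangle$ is a sequence in $\Omega_n$, and go through its levels from the stem on. Let $t$ be a node of length $m$. For each successor $t^\frown i$, use pure decision and a finite net of $\Omega_n$ to shrink the tree above $t^\frown i$, keeping that stem. We arrange that it forces $d(\dot z_m,a_{t,i})<1/(i+1)$ for some $a_{t,i}\in\Omega_n\cap V$. Then keep an infinite set of $i$ along which $a_{t,i}$ converges, say to $a_t$. The result is a Laver tree $T$.

Let $z\in\Omega\cap V$ differ from all the $a_t$, and let $T'\subseteq T$ be a condition. At each node $t$ of $T'$ from its stem on, delete the finitely many successors $t^\frown i$ with $d(z,a_{t,i})<2/(i+1)$. The remaining tree forces $z\notin B(\dot z_m,r_m)$ for all large $m$. By density, $T$ forces that only the points $a_t$ can lie in infinitely many of the balls. $\square_{1.8}$

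**1.9 Theorem.** *Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. Then there is a proper $\aleph_2$-c.c. forcing notion $P$ such that in $V^P$:*

*(a) $2^{\aleph_0}=\aleph_2$, and the reals of $V$ form a full set of cardinality $\aleph_1$;*

*(b) $(**)$ and $(***)$ hold;*

*(c) up to isomorphism there is exactly one separable probability space of cardinality $\aleph_1$.*

*Proof.* Let $P=P_{\omega_2}$ be the limit of the following countable support iteration. At an even stage $\alpha$ we are handed one of the two cases of 1.1 and a set $Z_\alpha\subseteq\Omega$ in $V^{P_\alpha}$, and we add a Laver real. By 1.8, $Z_\alpha$ is then $h_0$-thin for some $h_0$. At stage $\alpha+1$ we force with $Q(Z_\alpha,h_0)$ if $Z_\alpha$ is full in $V^{P_{\alpha+1}}$, and trivially otherwise.

The iterands are proper and of size at most the continuum. By the standard facts on such iterations (see [BJ]), CH holds at the intermediate stages, $P$ is proper and $\aleph_2$-c.c., and $2^{\aleph_0}=\aleph_2$ in $V^P$. Moreover every set of $\aleph_1$ reals of $V^P$ appears at an intermediate stage. So by bookkeeping we can arrange that, in each of the two cases, every subset of $\Omega$ of size $\aleph_1$ in $V^P$ is some $Z_\alpha$.

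By 1.7(c) and the results quoted in 1.5, a dense subset of $P$ is preserving. Given a condition in it and a name for a Borel null set, put both in a countable $N$, and take $\eta\in V$ random over $N$. Some extension of the condition forces $\eta$ out of the null set. So the old reals are not null. Being invariant under finite changes in $2^\omega$, and under rational translations in $\mathbb R$, they are full. This proves (a).

Let $X,Y\subseteq S$ be full and of size $\aleph_1$ in $V^P$. Then $(X\times\{0\})\cup(Y\times\{1\})$ is some $Z_\alpha$. It is full in $V^{P_{\alpha+1}}$, since it is full in $V^P$. By 1.7(a) some $g\in G$ has $g[Z_\alpha]=Z_\alpha$, that is, $f_g[X]=Y$. Cases 1 and 2 give $(**)$ and $(***)$ respectively.

For (c), existence follows from (a). Let $(X,\Sigma,\mu)$ be a separable probability space of size $\aleph_1$. A generating sequence for $\Sigma$ identifies $X$ with a subset of $2^\omega$, and $\Sigma$ with its relatively Borel sets. The Borel probability measure $\nu(B)=\mu(B\cap X)$ vanishes on points, and $X$ meets every Borel set of positive $\nu$-measure.

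By the classical isomorphism theorem [Ke, 17.41], a Borel automorphism of $2^\omega$ carries $\nu$ to the usual measure. So our space is isomorphic to a full subset of $2^\omega$ of size $\aleph_1$, with the induced measure. Any two of these are isomorphic by $(**)$, since isometries of $2^\omega$ preserve the measure. $\square_{1.9}$

## §2 Final remarks

Uniqueness cannot hold at the cardinality of the continuum, and at $\aleph_1$ it requires $2^{\aleph_0}=2^{\aleph_1}$.

**2.1 Observation.** *Suppose there is a non-null set of size $\kappa\le\mathfrak c$, and $2^\kappa>\mathfrak c$. Then there are $2^\kappa$ pairwise non-isomorphic separable probability spaces of size $\kappa$.*

*Proof.* Fix a perfect null set $K\subseteq2^\omega$ and $A\subseteq K$ of size $\kappa$. Closing a non-null set under finite changes and removing $K$, we get a full $X$ disjoint from $K$ with $|X|\le\kappa$. There are $2^\kappa$ full sets $X\cup A'$ with $A'\subseteq A$ of size $\kappa$. An isomorphism between two of them extends to a Borel function on $2^\omega$. So each is isomorphic to at most $\mathfrak c$ of the others. $\square_{2.1}$

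Adding many random reals gives a non-null set of size $\aleph_1$, but it does not give 1.9(c).

**2.2 Observation.** *If there is a Sierpiński set, then 1.9(c) fails.*

*Proof.* Take a Sierpiński subset of $2^\omega$ of size $\aleph_1$ and close it under finite changes. The result $X$ is full, and all its null subsets are countable. If $A$ is a null set of size $\aleph_1$, then $X\cup A$ has an uncountable null subset. So it is not isomorphic to $X$. $\square_{2.2}$

Our statements cannot be combined with the category statement of [Sh].

**2.3 Observation.** *If there is a non-null set of size $\aleph_1$, then each of $(**)$ and $(***)$ implies that all sets of reals of size $\aleph_1$ are meagre.*

*Proof.* Intersecting a full set of size $\aleph_1$ with a meagre conull set, we get a full meagre $X$ of size $\aleph_1$. For any $A$ of size $\aleph_1$, some homeomorphism of $S$ maps $X$ onto $X\cup A$. So $A$ is meagre. $\square_{2.3}$

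We do not know whether 1.9(c) is consistent with $\mathfrak c>\aleph_2$, or with $\aleph_2$ in place of $\aleph_1$.
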